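\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\uu{{\bf u}}
\def\vv{{\bf v}}
\def\ww{{\bf w}}
\def\R{{\mathbb R}}
\def\ve{\varepsilon}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal weights for the divergence]{The optimal weights for right
inverses of the divergence on H\"older-$\alpha$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^n$ be a H\"older-$\alpha$ domain and $d$ the distance to its
boundary. The equation $\di\uu=f$ with zero boundary condition is known to have
solutions with $\|d^bD\uu\|_{L^p}\le C\|d^af\|_{L^p}$ when $a<\alpha/p'$ and
$b\ge a+1-\alpha$.

We show that the loss $1-\alpha$ is not always necessary, and we determine, for
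all $n\ge2$, $0<\alpha<1$, $1<p<\infty$ and $a<\alpha/p'$, the exact set of
powers $b$ which work on every H\"older-$\alpha$ domain. In the plane every
$b>1/p'$ works, however small $\alpha$ is, and $b=1/p'$ works if and only if
$b-a\ge(1-\alpha)(2/p-1)$. For $b<1/p'$, and for every $b$ when $n\ge3$, the
known condition is necessary.

As an application we improve the weighted Korn inequality on planar H\"older
domains.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain, $1<p<\infty$ and
$p'=p/(p-1)$. The variational theory of the Stokes equations, and one of the
standard proofs of the Korn inequality, rest on the following problem. Given
$f\in L^p(\Om)$ with zero integral, find a field $\uu$ vanishing on
$\partial\Om$ such that
\begin{equation}\label{div}
\di\uu=f\qquad\mbox{in }\Om
\end{equation}
and $\|D\uu\|_{L^p(\Om)}\le C\|f\|_{L^p(\Om)}$.

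This can be done on Lipschitz domains \cite{B} and on John domains \cite{ADM},
but not on domains with an external cusp (see \cite{ADLG}). Hence it cannot be
done in general on H\"older-$\alpha$ domains, $0<\alpha<1$, that is, on bounded
domains which near each boundary point are, in suitable orthonormal
coordinates, the region below the graph of a H\"older-$\alpha$ function. For
these domains one looks for an estimate
\begin{equation}\label{est}
\|d^bD\uu\|_{L^p(\Om)}\le C\|d^af\|_{L^p(\Om)},
\end{equation}
where $d$ is the distance to $\partial\Om$.

Dur\'an and L\'opez Garc\'\i a \cite{DL} proved \eqref{est} with
$b=a+1-\alpha$ on planar simply connected domains, with a weak form of the
boundary condition. They treated $a=0$ and, when the boundary is a $1$-set, the
values $\alpha-1\le a\le0$ with $a>-1/p$. L\'opez Garc\'\i a \cite{L} extended
the result to H\"older-$\alpha$ domains in $\R^n$. The best result we know of is
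due to L\'opez-Garc\'\i a and Ojea \cite{LO}, who obtained $b=a+1-\alpha$ for
all
\begin{equation}\label{range}
a<\alpha/p'.
\end{equation}
This is exactly the range in which the condition $\int_\Om f=0$ makes sense on
every H\"older-$\alpha$ domain (Remark \ref{rem range}). The loss $1-\alpha$ is
the same in all these works. Power cusps show that it cannot be reduced when
$b=0$ \cite[Theorem 4.2]{DL} and, more generally, under some restrictions on the
exponents (see \cite[Remark 4.1]{DL} and \cite{ADLG}).

Is this loss always needed? If it is not, what is the best power $b$?

In this paper we answer both questions. Assuming \eqref{range}, we prove that
\eqref{div}, \eqref{est} can be solved on every H\"older-$\alpha$ domain of
$\R^n$ \emph{if and only if} one of the following conditions holds:
\begin{itemize}
\item[(A)] $b-a\ge1-\alpha$;
\item[(B)] $n=2$ and $b>1/p'$;
\item[(C)] $n=2$, $b=1/p'$ and $b-a\ge(1-\alpha)\left(\frac2p-1\right)$.
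\end{itemize}
The last inequality in (C) follows from \eqref{range} when $p\ge3/2$. For
example, if $n=2$ and $a=0$, the infimum of the valid powers is
$\min\{1-\alpha,1/p'\}$, and it is attained exactly when
$p\ge(3-2\alpha)/(2-\alpha)$. For $p=2$ we obtain, on every planar H\"older
domain,
$$
\int_\Om|D\uu|^2\,d\le C\int_\Om f^2 .
$$
The earlier results have the weight $d^{2(1-\alpha)}$ on the left, which gives a
weaker estimate for $\alpha<1/2$.

The boundary condition needs some care. If $b\ge1/p'$, then even on a disk the
test functions are dense in the weighted Sobolev space, so belonging to their
closure is no restriction. We therefore require $\uu$ to be a limit of test
fields \emph{whose divergences also converge to $f$} in the norm on the right of
\eqref{est}. Both sufficiency and necessity are meant in this sense. Our
solutions, extended by zero, solve \eqref{div} in all of $\R^n$, and they have
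compact support in $\Om$ whenever $f$ does.

As in \cite{DRS,DMRT,L,LO}, we move the mass of $f$ from small Whitney cubes to
larger ones. The new point is the way in which mass travels along a narrow
channel. If the length of the channel is $R$ times its width, passing from cube
to cube costs a factor $R$ in the $p$-th power of the norm. In the plane the two
walls of a channel are monotone. When $b\ge1/p'$ this allows a flow which fills
the channel and has almost constant velocity. Its cost grows more slowly than
any power of $R$, except when $b=1/p'$ and $p<3/2$, where the exact order in the
worst case is $R^{3-2p}$.

The paper has the following structure. Section \ref{prelim} contains the
notation and the construction of these flows. In Section \ref{inverse} we build
the right inverse. We include the known case (A), since it needs no extra work
and we want it with our boundary condition. Section \ref{optimal} proves that
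the conditions are necessary, and Section \ref{korn} gives the application to
the Korn inequality. A technical lemma is proved in the Appendix.

\section{Preliminaries and flows in narrow channels}\label{prelim}

From now on $0<\alpha<1$, $1<p<\infty$ and \eqref{range} holds. The letters $c$
and $C$ denote positive constants which may change from line to line, and
$\simeq$ means comparability. As in \cite{DL} we write
$$
\|f\|_{L^p(\Om,a)}=\|d^af\|_{L^p(\Om)},\qquad
\|\uu\|_{W^{1,p}(\Om,b)}=\|d^b\uu\|_{L^p(\Om)}+\|d^bD\uu\|_{L^p(\Om)},
$$
and $L^p_0(\Om,a)$ is the subspace of functions with zero integral. We define
$V^p_{a,b}(\Om)$ as the closure of $C_0^\infty(\Om)^n$ in the norm
$$
\|\uu\|_{W^{1,p}(\Om,b)}+\|\di\uu\|_{L^p(\Om,a)}.
$$
By mollification, it contains every field of $W^{1,p}(\Om)^n$ with compact
support in $\Om$. We will use Bogovskii's theorem \cite{B}: on a bounded
Lipschitz domain $D$, the operator $\di:W^{1,p}_0(D)^n\to L^p_0(D)$ has a
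bounded linear right inverse.

Write the points of $\R^n$ as $(x,y)\in\R^{n-1}\times\R$. Let $\varphi$ be a
bounded H\"older-$\alpha$ function on $\R^{n-1}$ and $G=\{y<\varphi(x)\}$. When
we work in $G$, $d$ is the distance to $\partial G$. A dyadic cube
$Q=I\times[y,y+\ell)$, with base $I$, height $y$ and side $\ell=\ell_I$, is
called \emph{admissible} if
$$
y+3\ell\le\min_{3I}\varphi,
$$
where $3I$ is the closed concentric cube of triple side. Dyadic subcubes of an
admissible cube are admissible. The maximal admissible cubes form a partition of
$G$, and we call them \emph{Whitney cubes}. Let $P_I$ be the union of the
Whitney cubes with base $I$.

\begin{lemma}\label{whitney}
We have $d\ge\ell$ on an admissible cube of side $\ell$, and $d\le C\ell$ on a
Whitney cube of side $\ell$. If $\ell_I\le1$, then $P_I$ is a stack of at most
$C\ell_I^{\alpha-1}$ consecutive cubes.
\end{lemma}

\begin{proof}
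The first claim is immediate. Let $Q=I\times[y,y+\ell)$ be a Whitney cube and
$\hat I$ the dyadic parent of $I$. Since $Q$ is admissible and its parent is
not,
$$
\min_{3\hat I}\varphi-6\ell<y\le\min_{3I}\varphi
\le\min_{3\hat I}\varphi+C\ell^\alpha .
$$
The first inequality gives a point outside $G$ within distance $C\ell$ of $Q$,
and the whole line bounds the number of cubes. They are consecutive because
admissibility is preserved when a cube is moved down, and non-admissibility of
its parent is preserved when it is moved up.
\end{proof}

Fix $\Lambda\ge1$, and let $S_I$ be the union of the $P_J$ with
$\ell_J\le\ell_I$ and $J\subset\Lambda I$. Since
$|P_J|\le C\ell_J^{n-1+\alpha}$, summing a geometric series gives
\begin{equation}\label{vol}
\int_{S_I}d^{-\sigma}\le C\ell_I^{n-1+\alpha-\sigma}
\qquad(\sigma<\alpha,\ \ell_I\le1).
\end{equation}
Taking $\sigma=ap'$ we see that $L^p(\Om,a)\subset L^1(\Om)$ on every
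H\"older-$\alpha$ domain.

\begin{remark}\label{rem range}\rm
This inclusion can fail as soon as $a\ge\alpha/p'$. Let part of $\partial\Om$ be
the graph of a Weierstrass function of $x_1$, which is H\"older-$\alpha$ and
oscillates by at least $cr^\alpha$ on each interval of length $r\le1$
\cite[Chapter 11]{F}. By H\"older continuity it exceeds its minimum by
$cr^\alpha/2$ on a fixed proportion of each such interval. Hence
$|\Om\cap\{d\le r\}|\ge cr^\alpha$ and $d^{-\alpha}\notin L^1(\Om)$.
\end{remark}

The next lemma is a version of the discrete Hardy inequality used in \cite{LO}.

\begin{lemma}\label{hardy}
For $f\in L^p(G,a)$,
$$
\sum_{\ell_I\le1}\ell_I^{ap-(n-1+\alpha)(p-1)}\Big(\int_{S_I}|f|\Big)^p
\le C\|f\|^p_{L^p(G,a)}.
$$
\end{lemma}

\begin{proof}
Take $a<a_1<\alpha/p'$. By the H\"older inequality and \eqref{vol} with
$\sigma=a_1p'$, the term corresponding to $I$ is at most
$C\ell_I^{(a-a_1)p}\int_{S_I}|f|^pd^{a_1p}$. A point of $P_J$ lies in $S_I$ only
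if $\ell_I\ge\ell_J$, and only for a bounded number of $I$ of each size. So the
sum of $\ell_I^{(a-a_1)p}$ over those $I$ is at most
$C\ell_J^{(a-a_1)p}\simeq d^{(a-a_1)p}$.
\end{proof}

In the rest of this section $n=2$, and $\kappa\in(0,1)$ is a number such that
\begin{equation}\label{kappa}
b>1/p',\qquad\mbox{or}\qquad b=1/p'\ \mbox{ and }\ \kappa\ge3-2p.
\end{equation}
The constants in the next two lemmas depend only on $p$, $b$ and $\kappa$. The
first lemma provides a stream function near one wall of a channel.

\begin{lemma}\label{wall}
Assume \eqref{kappa}. Let $R$ be a positive integer, let
$l:[-1,R+1]\to[-6,-1]$ be nondecreasing and right continuous, and let $d_l$ be
the distance to the set of points $(l(y),y)$. Then there are smooth functions
$\lambda:\R\times[0,R]\to\R$ and $L:[0,R]\to[-7,0]$ such that
\begin{itemize}
\item[(i)] $\supp\lambda\subset\{x>l(y)\}$, $|\nabla\lambda|\le C$, and
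$\lambda=x-L(y)$ for $x\ge0$;
\item[(ii)] $\int_0^R(|L'|^p+|L''|^p)\,dy\le C$;
\item[(iii)] $\int_0^R\int_{-6}^1|D^2\lambda|^p\,d_l^{bp}\,dx\,dy\le CR^\kappa$.
\end{itemize}
\end{lemma}

The proof is given in the Appendix.

Fix $\theta\in C_0^\infty(0,1)$ with integral $1$. For a cube $Q$ in any
dimension, let $\omega_Q$ be the product
$\theta(x_1)\cdots\theta(x_{n-1})\theta(y)$ moved to $Q$ by translation and
dilation, and normalized to have integral $1$. A \emph{chord} of $G$ is a
maximal horizontal open segment contained in $G$.

\begin{lemma}\label{channel}
Assume \eqref{kappa}. Let $R\ge2$ be an integer and
$Q_j=[0,1)\times[j,j+1)$. Suppose that $\varphi$ is continuous and that
$$
\min_{[-1,2]}\varphi\ge R+2,\qquad\min_{[-6,2]}\varphi\le-1,\qquad
\min_{[-1,7]}\varphi\le-1 .
$$
Then there is $\ww\in C_0^\infty(G)^2$ such that
$$
\di\ww=\omega_{Q_{R-1}}-\omega_{Q_0},\qquad|\ww|\le C,\qquad
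\|D\ww\|^p_{L^p(G,b)}\le CR^\kappa .
$$
It is supported in the union of the chords which meet $[0,1]\times[0,R]$, and
these chords have length between $3$ and $13$.
\end{lemma}

\begin{proof}
For $-1\le y\le R+1$ the chord through $(0,y)$ is $(l(y),r(y))\times\{y\}$,
where
$$
l(y)=\max\{x\le-1:\varphi(x)\le y\},\qquad
r(y)=\min\{x\ge2:\varphi(x)\le y\}.
$$
Both $l$ and $1-r$ satisfy the hypotheses of Lemma \ref{wall}. The endpoints of
the chords lie on $\partial G$, so $d\le d_l$, and similarly for $r$. Let
$\lambda$, $L$ correspond to $l$. Using the reflection $x\mapsto1-x$ we obtain
$\lambda^*$, supported in $\{x<r(y)\}$, and $L^*:[0,R]\to[1,8]$, which satisfy
the analogous estimates and $\lambda^*=L^*(y)-x$ for $x\le1$.

Put $W=L^*-L\ge1$ and
$$
\psi=\lambda/W\quad\mbox{for }x\le1,\qquad
\psi=1-\lambda^*/W\quad\mbox{for }x\ge0 .
$$
The two formulas agree for $0\le x\le1$. We have $|\psi|+|\nabla\psi|\le C$ and,
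for $x\le1$, $|D^2\psi|\le C(|D^2\lambda|+|W'|+|W''|)$, with a similar bound for
$x\ge0$. Let $U=\{l(y)<x<r(y),\ 0\le y\le R\}$. Since $b>0$ and $d\le13$ on $U$,
Lemma \ref{wall} gives
\begin{equation}\label{psi}
\int_U|D^2\psi|^pd^{bp}\le CR^\kappa .
\end{equation}

Let $H(t)=\int_{-\infty}^t\theta$ and $\Phi(y)=H(y-R+1)-H(y)$. Then
$\Phi\in C_0^\infty(0,R)$, and the support of $\psi-H(x)$ is a compact subset of
$U$. Therefore
$$
\ww=\Big(-\Phi(y)\,\partial_y\psi-\Phi'(y)\big(\psi-H(x)\big),\
\Phi(y)\,\partial_x\psi\Big)
$$
is a bounded smooth field with compact support in $U$, and
$\di\ww=\theta(x)\Phi'(y)=\omega_{Q_{R-1}}-\omega_{Q_0}$. Finally,
$|D\ww|\le C|D^2\psi|$ for $1\le y\le R-1$, and $|D\ww|\le C(|D^2\psi|+1)$ on
the rest of $U$, which has bounded area. We conclude by \eqref{psi}.
\end{proof}

\section{Construction of the right inverse}\label{inverse}

We first move a unit mass from a Whitney cube to a larger one.

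\begin{lemma}\label{transport}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. To each Whitney cube $Q$ of $G$, with
base $I$ and side $\ell\le1$, we can assign a Whitney cube $Q^+$ and a field
$\ww_Q\in C_0^\infty(G)^n$ with $\di\ww_Q=\omega_Q-\omega_{Q^+}$, in such a way
that
\begin{itemize}
\item[(i)] the side of $Q^+$ is between $2\ell$ and $C\ell$, its base is within
distance $C\ell$ of $I$, and $Q^+\cup\supp\ww_Q$ lies in the
$C\ell^\alpha$-neighborhood of $Q$;
\item[(ii)] $\|\ww_Q\|^p_{W^{1,p}(G,b)}\le C\ell^{ap-(n-1+\alpha)(p-1)}$ and
$\|\ww_Q\|_{L^1}\le C\ell^\alpha$;
\item[(iii)] the sets $\bigcup_{Q\subset P_I}\supp\ww_Q$, indexed by $I$, have
bounded overlap.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $\kappa$ so that
\begin{equation}\label{balance}
(b-a)p\ge(1-\alpha)(p-1+\kappa).
\end{equation}
In case (A) we take $\kappa=1$. In case (C) with $p<3/2$ we take
$\kappa=3-2p$. In the remaining cases any small $\kappa>0$ will do, because
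$b\ge1/p'$ and \eqref{range} give $(b-a)p>(1-\alpha)(p-1)$. Note that
\eqref{kappa} holds in cases (B) and (C). By \eqref{balance}, the first bound in
(ii) will follow from
\begin{equation}\label{cost}
\|\ww_Q\|^p_{W^{1,p}(G,b)}\le C\ell^{bp-n(p-1)}\,\ell^{(\alpha-1)\kappa}.
\end{equation}

By a \emph{chain} we mean a sequence of $m$ distinct admissible cubes of side
$\ell$, on which $d\le C\ell$, such that consecutive cubes share a face and the
last one is not a Whitney cube. The last cube then lies in a Whitney cube $Q^+$
of side between $2\ell$ and $C\ell$. Let $Q',Q''$ be two consecutive cubes, or
the last cube and $Q^+$. Then $\omega_{Q'}-\omega_{Q''}$ is the divergence of a
test field supported inside the rectangle $Q'\cup Q''$. Up to translation and
dilation there are finitely many such configurations. Adding these fields we
get a field $\ww$ whose divergence is $\omega_{Q'}-\omega_{Q^+}$, with $Q'$ now
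the first cube, and such that $|\ww|+\ell|D\ww|\le C\ell^{1-n}$. Since
$d\simeq\ell$ on its support,
\begin{equation}\label{chain}
\|\ww\|^p_{W^{1,p}(G,b)}\le Cm\,\ell^{bp-n(p-1)},\qquad
\|\ww\|_{L^1}\le Cm\ell .
\end{equation}

In case (A) we use the chain which goes straight down from $Q$ to the first cube
below $P_I$. Here $m\le C\ell^{\alpha-1}$, and (i) and (ii) follow.

Consider now cases (B) and (C). We translate horizontally and rescale so that
$I=[0,1)$. Let $y$ be the height of $Q$ and $y_*$ that of the lowest square of
$P_I$, and put
$$
\mu=\max\Big\{\min_{[-6,2]}\varphi,\ \min_{[-1,7]}\varphi\Big\},\qquad
y_0=\min\big\{y,\ \max\{y_*,\lceil\mu\rceil+1\}\big\}.
$$
Let $Q^0$ be the square of $P_I$ at height $y_0$.

There is a chain of at most $12$ squares starting at $Q^0$. Indeed, if
$y_0=y_*$ one step down is enough. Otherwise $y_0<\mu+2$, and by symmetry we may
assume that $\varphi\ge\mu$ on $[-1,7]$. We take eight steps down and then three
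to the right. All these squares are admissible. The parent of the last one has
height at most $y_0-8<\mu-6$, and the triple of its base is contained in
$[0,7]$. So this parent is admissible too, and we have a chain.

If $y=y_0$, we let $\ww_Q$ be the field of this chain. If $y>y_0$, then
$\mu\le y_0-1$, and Lemma \ref{channel} applies after a vertical translation,
with $R=y-y_0+1\le C\ell^{\alpha-1}$. In the original scale it gives a field
$\ww$ with $\di\ww=\omega_Q-\omega_{Q^0}$ and
$$
|\ww|\le C\ell^{-1},\qquad|\supp\ww|\le CR\ell^2,\qquad
\|D\ww\|^p_{L^p(G,b)}\le CR^\kappa\ell^{bp-2(p-1)} .
$$
As $d\le C\ell$ on its support and $R\ell^p\le C$, we also have
$\|\ww\|^p_{L^p(G,b)}\le C\ell^{bp-2(p-1)}$ and $\|\ww\|_{L^1}\le C\ell^\alpha$.
We let $\ww_Q$ be the sum of $\ww$ and the field of the chain. This proves (i),
\eqref{cost} and (ii).

A point in the support of a chain field has $d\simeq\ell_I$ and is within
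horizontal distance $C\ell_I$ of $I$. A point in the support of a field given by
Lemma \ref{channel} lies on a chord of length $\simeq\ell_I$ whose projection
contains $I$. For a given point, each of these happens for a bounded number of
$I$. This proves (iii).
\end{proof}

We can now prove our main existence result.

\begin{theorem}\label{main}
Let $\Om\subset\R^n$ be a H\"older-$\alpha$ domain, $1<p<\infty$ and
$a<\alpha/p'$. Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. Then there is a linear
operator $f\mapsto\uu$ from $L^p_0(\Om,a)$ to $V^p_{a,b}(\Om)$ such that
$\di\uu=f$ and
\begin{equation}\label{mainest}
\|\uu\|_{W^{1,p}(\Om,b)}+\|\uu\|_{L^1(\Om)}\le C\|f\|_{L^p(\Om,a)}.
\end{equation}
The extensions by zero satisfy $\di\uu=f$ in $\R^n$, and $\uu$ has compact
support in $\Om$ if $f$ does.
\end{theorem}

\begin{proof}
Since $L^p(\Om,a)\subset L^1(\Om)$, the functions with compact support are dense
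in $L^p_0(\Om,a)$. So it is enough to construct, linearly in such an $f$, a
solution with compact support which satisfies \eqref{mainest}. The equation in
$\R^n$ passes to the limit because of the $L^1$ bound.

Let $z\in\partial\Om$. In suitable coordinates $\Om$ coincides with a set $G$ as
above in a ball $B(z,r)$, and the two distances $d$ agree in $B(z,r/2)$. Take a
small $\ell_0\le1$, and call a Whitney cube \emph{small} if its side is at most
$\ell_0$. The \emph{path} of a small cube $Q$ is the sequence
$Q,Q^+,Q^{++},\dots$, stopped at the first cube which is not small. The sides at
least double along a path. The Whitney cubes meeting $B(z,\ell_0)$ are small. By
Lemma \ref{transport} (i), their paths and the supports of the corresponding
fields stay in $B(z,C\ell_0^\alpha)$. We fix $\ell_0$ so that this ball is
contained in $B(z,r/2)$.

Suppose first that $f$ has compact support in $\Om$ and vanishes outside
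$B(z,\ell_0)$, with no condition on its integral. For small $Q$, Bogovskii's
theorem and scaling give $\vv_Q\in W^{1,p}_0(Q)^n$, linear in $f$, with
$$
\di\vv_Q=f\chi_Q-\Big(\int_Qf\Big)\omega_Q,\qquad
\|\vv_Q\|_{W^{1,p}(Q)}\le C\|f\|_{L^p(Q)}.
$$
For any Whitney cube $Q$ let $S(Q)$ be the union of the small cubes whose path
contains $Q$, and $m_Q=\int_{S(Q)}f$. Define the finite sums
$$
\vv=\sum_{Q\ \rm small}\vv_Q,\qquad\ww=\sum_{Q\ \rm small}m_Q\ww_Q .
$$
We have $m_Q=\int_Qf+\sum m_{Q'}$, where the sum is over the small $Q'$ with
$(Q')^+=Q$. Consequently,
\begin{equation}\label{rest}
f-\di(\vv+\ww)=\sum_{Q\ \rm not\ small}m_Q\,\omega_Q .
\end{equation}
The right hand side is supported in $\Om\cap\{d\ge\ell_0\}$ and is bounded by
$C\|f\|_{L^1}$.

Clearly $\|\vv\|_{W^{1,p}(\Om,a)}\le C\|f\|_{L^p(\Om,a)}$, and $b\ge a$ by
\eqref{balance}, so $\vv$ satisfies \eqref{mainest}. For fixed $I$, the sets
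$S(Q)$ with $Q\subset P_I$ are disjoint, because a path does not contain two
cubes of the same side. By Lemma \ref{transport} (i) they are contained in $S_I$
if $\Lambda$ is large enough. Hence Lemma \ref{transport} (ii), (iii) and Lemma
\ref{hardy} give
\begin{align*}
\|\ww\|^p_{W^{1,p}(\Om,b)}
&\le C\sum_{\ell_I\le\ell_0}\Big(\sum_{Q\subset P_I}|m_Q|\,
\|\ww_Q\|_{W^{1,p}(G,b)}\Big)^p\\
&\le C\sum_{\ell_I\le\ell_0}\ell_I^{ap-(n-1+\alpha)(p-1)}
\Big(\int_{S_I}|f|\Big)^p\le C\|f\|^p_{L^p(\Om,a)}.
\end{align*}
Moreover $\|\ww\|_{L^1}\le C\|f\|_{L^1}$, since the sum of $\ell^\alpha$ along
any path is bounded. Thus $\vv+\ww$ satisfies \eqref{mainest}.

Now let $f\in L^p_0(\Om,a)$ have compact support. Cover $\partial\Om$ by
finitely many balls $B(z,\ell_0)$, and fix a partition of $\Om$ into one
measurable subset of each ball and a relatively compact set. Apply the above
construction to the restriction of $f$ to each of the first pieces, and let
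$\uu_1$ be the sum of the resulting fields. By \eqref{rest}, the function
$f-\di\uu_1$ is supported in a compact subset of $\Om$ independent of $f$, and
its $L^p$ norm is at most $C\|f\|_{L^p(\Om,a)}$. Its integral is zero. We solve
$\di\uu_2=f-\di\uu_1$ by Bogovskii's theorem in a fixed Lipschitz domain
$\Om_0\Subset\Om$ containing that compact set, and take $\uu=\uu_1+\uu_2$.
\end{proof}

\begin{remark}\rm
When $n=2$, each component of a field in $V^p_{a,b}(\Om)$ satisfies
$\int_\Om{\bf curl}\,u_i\cdot\nabla\phi=0$ for all $\phi\in W^{1,p'}(\Om,-b)$,
since test functions do. This is the boundary condition of \cite{DL}. So Theorem
\ref{main} contains Theorems 3.1 and 3.2 of that paper, and it lowers their
power $b$ whenever that power is larger than $1/p'$.
\end{remark}

\section{Domains with thin towers}\label{optimal}

In this section we show that no other exponents are possible.

\begin{theorem}\label{sharp}
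Let $n\ge2$, $0<\alpha<1$, $1<p<\infty$ and $a<\alpha/p'$, and suppose that none
of {\rm(A)}, {\rm(B)}, {\rm(C)} holds. Then there is a H\"older-$\alpha$ domain
$\Om\subset\R^n$ such that, for every $C$, some $f\in L^p_0(\Om,a)$ has no
solution $\uu\in V^p_{a,b}(\Om)$ of \eqref{div}, \eqref{est}. In particular, by
the open mapping theorem, $\di:V^p_{a,b}(\Om)\to L^p_0(\Om,a)$ is not onto.
\end{theorem}

Below, $R$ runs over the large powers of $2$. Constants are independent of $R$
unless they are written $C_R$. A \emph{family of towers} is given by functions
$\varphi_R:\R^{n-1}\to[0,R]$ which are supported in $[-4,4]^{n-1}$, are equal to
$R$ on a cube $B$ of side $1$, and have H\"older-$\alpha$ seminorm at most $CR$.
We put
$$
G_R=\{y<\varphi_R(x)\},\qquad T^+=G_R\cap\{y>R/2\},\qquad
T^-=G_R\cap\{0<y<R/2\},
$$
and $d$ is the distance to $\partial G_R$.

\begin{lemma}\label{towers}
Suppose that a family of towers satisfies, for some $\kappa\in\R$ and all
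$\uu\in C_0^\infty(G_R)^n$,
\begin{equation}\label{resist}
\Big|\int_{T^+}\di\uu\Big|\le CR^{-\kappa/p}\|d^bD\uu\|_{L^p(T^-)}
+C_R\|\di\uu\|_{L^1(T^-)}.
\end{equation}
If $(b-a)p<(1-\alpha)(p-1+\kappa)$, then the conclusion of Theorem \ref{sharp}
holds.
\end{lemma}

\begin{proof}
Let $R_j=2^j$, $\delta_j=R_j^{-1/(1-\alpha)}$ and
$x_j=(\delta_j^\alpha,0,\dots,0)\in\R^{n-1}$. For a large $j_0$ put
$$
\varphi(x)=\sum_{j\ge j_0}\delta_j\,
\varphi_{R_j}\Big(\frac{x-x_j}{\delta_j}\Big),\qquad
\Om=\{|x|<1,\ -1<y<\varphi(x)\}.
$$
The terms are nonnegative, have disjoint supports, and have H\"older seminorm at
most $CR_j\delta_j^{1-\alpha}=C$. So $\Om$ is a H\"older-$\alpha$ domain. The
distance from the $j$-th tower to the others is much larger than $\delta_j$.
Hence, inside it, the distance to $\partial\Om$ is the rescaled distance to
$\partial G_{R_j}$. Thus the rescaled form of \eqref{resist} holds for
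$\uu\in C_0^\infty(\Om)^n$ and, since $L^p(\Om,a)\subset L^1(\Om)$, for all
$\uu\in V^p_{a,b}(\Om)$.

Let $K_j$ be the copy of $\frac12B\times(R_j/2,3R_j/4)$ in the $j$-th tower.
Then $|K_j|\simeq\delta_j^{n-1+\alpha}$ and $d\simeq\delta_j$ on $K_j$. Fix
$\omega\in C_0^\infty(\Om\cap\{y<0\})$ with integral $1$, and let
$f_j=|K_j|^{-1}\chi_{K_j}-\omega$. We have
$\|f_j\|_{L^p(\Om,a)}\le C\delta_j^{a-(n-1+\alpha)/p'}$, because this exponent
is negative. If $\uu_j\in V^p_{a,b}(\Om)$ solved \eqref{div}, \eqref{est} for
$f_j$ with a constant independent of $j$, we would get
$$
1\le CR_j^{-\kappa/p}\,\delta_j^{n/p'-b}\,\|D\uu_j\|_{L^p(\Om,b)}
\le C\delta_j^{\,a-b+(1-\alpha)(p-1+\kappa)/p}.
$$
But the right hand side tends to zero.
\end{proof}

To verify \eqref{resist} we use two facts. First, by the divergence theorem,
\begin{equation}\label{flux}
\Big|\int_{T^+}\di\uu\Big|\le\int|u_n(x,y)|\,dx+\|\di\uu\|_{L^1(T^-)}
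\qquad(0<y<R/2).
\end{equation}
Second, on a bounded Lipschitz domain $D$ we have the improved Poincar\'e
inequality \cite{BS},
\begin{equation}\label{poincare}
\int_D|v-v_D|\le C\int_D{\rm dist}(\cdot,\partial D)\,|\nabla v|,
\end{equation}
where $v_D$ is the mean value of $v$. Its constant is invariant under dilations
and stays bounded under uniformly bi-Lipschitz changes of variables.

\begin{lemma}\label{plane}
For $n=2$ there is a family of towers which satisfies \eqref{resist} with
$\kappa=1$ if $b<1/p'$, and with $\kappa=3-2p$ if $b=1/p'$.
\end{lemma}

\begin{proof}
The slope of the walls will be a stopped random walk. Let $N=R^2$ and consider
the dyadic intervals $J\subset[0,R]$ of length $2^{-k}$, $0\le k<N$. Let $h_J$
be $1$ on the first half of $J$, $-1$ on the second half, and $0$ elsewhere. We
call $J$ \emph{active} if $|J|=1$, or if its parent is active and
$|\sum_{J'\supsetneq J}h_{J'}|<2R$ on $J$. Define
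$$
s=\frac3R+\frac1N\sum_{J\ \rm active}h_J,\qquad l(y)=-4+\int_0^ys .
$$
Then $1/R\le s\le5/R$ and $l(R)=-1$. By Kolmogorov's maximal inequality, a
simple random walk reaches $\pm2R$ within $N$ steps with probability at most
$N/(2R)^2=1/4$. So, in each unit interval, the points which belong to $N$ active
intervals have measure at least $3/4$.

Our tower is $\{0<y<R,\ |x|<-l(y)\}$. The corresponding function $\varphi_R$ is
$R$-Lipschitz and takes values in $[0,R]$, so its H\"older seminorm is at most
$R$. Let $Z$ be the part of the tower where $1<y<R/2$. On $Z$ we have
$d\simeq-l(y)-|x|$.

If $b<1/p'$, the integrals of $d^{-bp'}$ on the horizontal sections of $Z$ are
bounded. Therefore, for $1<y<R/2$,
$$
\int|u_2|\,dx\le8\int|\partial_xu_2|\,dx
\le C\Big(\int d^{bp}|D\uu|^p\,dx\Big)^{1/p}.
$$
Averaging \eqref{flux} over these heights gives \eqref{resist} with $\kappa=1$.

Now let $b=1/p'$, and write $\epsilon=\|\di\uu\|_{L^1(T^-)}$. For
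$J\subset[1,R/2]$ let
$$
X_J=\{y\in J,\ 0<x-l(y)<|J|\},\qquad e_J=|J|^{-2}\int_{X_J}d\,|D\uu|,
$$
and let $U_J$ be the mean value of $u_2$ on $X_J$. By \eqref{poincare}, the mean
oscillation of $\uu$ on $X_J$ is at most $Ce_J$. In particular,
\begin{equation}\label{child}
|U_J-U_{J'}|\le Ce_J\qquad\mbox{if $J'$ is a half of $J$.}
\end{equation}

Fix $\eta\in C_0^\infty(0,1)$ with zero integral such that
$$
\int\eta\,h_{[0,1]}-\sum_{J\subsetneq[0,1]}\Big|\int\eta\,h_J\Big|\ge\frac12,
$$
where the sum is over all proper dyadic subintervals. Any $\eta$ with zero
integral and $\|\eta'\|_{L^1}\le4$ which is close enough to $h_{[0,1]}$ in $L^1$
will do. Indeed, the intervals of length $2^{-k}$ contribute at most
$\min\{\|\eta-h_{[0,1]}\|_{L^1},4\cdot2^{-k}\}$ to the sum. Let $\eta_J$ be
$\eta$ composed with the increasing affine map of $J$ onto $[0,1]$. If $J$ is
active, then $\int s\,\eta_J\ge|J|/(2N)$. The function
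$$
\zeta(x,y)=\eta_J(y)\Big(1-\frac{x-l(y)}{|J|}\Big)
$$
satisfies $|\nabla\zeta|\le C/|J|$ on $X_J$ and
$\int_{X_J}\nabla\zeta=(0,\int s\,\eta_J)$, and $\zeta\uu$ vanishes on
$\partial X_J$. Hence
$$
U_J\int s\,\eta_J=-\int_{X_J}(\uu-\uu_{X_J})\cdot\nabla\zeta
-\int_{X_J}\zeta\di\uu ,
$$
and so
\begin{equation}\label{active}
|U_J|/N\le Ce_J+C_R\,\epsilon\qquad\mbox{if $J$ is active.}
\end{equation}

Let $J_0\subset[1,R/2]$ be a dyadic unit interval. If $y$ belongs to $N$ active
intervals $J_0\supset\dots\supset J_{N-1}$, then \eqref{child} and
\eqref{active} give
$$
|U_{J_0}|\le\frac1N\sum_k|U_{J_k}|+C\sum_ke_{J_k}
\le C\sum_ke_{J_k}+C_R\,\epsilon .
$$
Integrating over those $y$, and using that $d\le|J|$ on $X_J$, we obtain
$$
|U_{J_0}|\le C\sum_{J\subset J_0,\ |J|>2^{-N}}|J|\,e_J+C_R\,\epsilon
\le C\int_{Z\cap\{y\in J_0\}}\min\{1,2^Nd\}\,|D\uu|+C_R\,\epsilon .
$$
By \eqref{poincare} on $Z\cap\{y\in J_0\}$, the integral of $|u_2|$ on this set
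satisfies the same bound. We sum over $J_0$ and apply the H\"older inequality.
Since $\int_Z\min\{1,2^Nd\}^{p'}d^{-1}\le CRN=CR^3$, we find
$$
\int_Z|u_2|\le CR^{3/p'}\|d^bD\uu\|_{L^p(Z)}+C_R\,\epsilon .
$$
Averaging \eqref{flux} over $1<y<R/2$ gives \eqref{resist}, because
$3/p'-1=-(3-2p)/p$.
\end{proof}

In higher dimensions the horizontal sections of a tower can have a fractal
boundary which is easily reached from the inside. This rules out flows of almost
constant velocity. That such a boundary extends the range of the weighted Hardy
inequality is an idea of Koskela and Lehrb\"ack \cite{KL}. Our task is to obtain
it for many level sets of a single H\"older function.

\begin{lemma}\label{space}
If $n\ge3$ and $b<1-\alpha/p$, there is a family of towers which satisfies
\eqref{resist} with $\kappa=1$.
\end{lemma}

\begin{proof}
Let $m=n-1$, $\rho(x)=\max_i|x_i|$ and $Q_0=[-1,1]^m$. Take a large integer $N$
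and $M=\lceil N^\alpha\rceil\le N/2$. Divide $[1/2,1]$ into $2M$ equal
intervals. Let $\Psi_0$ be the continuous function of $\rho$ which is $0$ for
$\rho\le1/2$, has slopes $4,0,4,0,\dots$ on these intervals, and is $1$ for
$\rho\ge1$. For $1\le j\le M$, the set $Q_0\cap\{\Psi_0=j/M\}$ is a ring of
width $1/(4M)$. It contains closed cubes $Q_{j,1},\dots,Q_{j,K}$ of side $2/N$
whose triples are disjoint and lie in the ring, with $K\ge c_mN^{m-\alpha}$.
Note that $K\le(N/3)^m$. Since $(1-b)p>\alpha$, we can fix $N$ so that
\begin{equation}\label{ratio}
N^{b-1}(N^m/K)^{1/p}<1 .
\end{equation}
From now on constants may depend on $N$.

Let $\sigma_{j,i}$ be the homothety of ratio $1/N$ which maps $Q_0$ onto
$Q_{j,i}$. Let $q_k$ be equal to $(1-\Psi_0)\circ\sigma^{-1}$ on $\sigma(Q_0)$,
for each composition $\sigma$ of $k$ of these maps, and zero elsewhere. Define
$\Psi=\Psi_0-\sum_{k\ge1}M^{-k}q_k$. Then $\Psi=\Psi_0$ outside the cubes
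$Q_{j,i}$, and
\begin{equation}\label{selfsim}
\Psi\circ\sigma_{j,i}=(j-1+\Psi)/M\qquad\mbox{on }2Q_0 .
\end{equation}
The same relation links consecutive partial sums, so $0\le\Psi\le\Psi_0$ by
induction. Moreover,
$$
|\Psi(x)-\Psi(x')|\le\sum_{k\ge0}N^{-\alpha k}\min\{1,4N^k|x-x'|\}
\le C|x-x'|^\alpha .
$$
Thus $\varphi_R=R\min\{\Psi,(3-\rho)_+\}$ defines a family of towers.

For an irrational $\tau\in(1/4,1/2)$, let $\tau_k$ be the fractional part of
$M^k\tau$ and $j_k=\lceil M\tau_k\rceil$. We call $\tau$ \emph{good} if
$1-\tau_k\ge\frac1{16}(M/N)^k$ for all $k\ge0$. These conditions exclude a set
of measure at most $1/8$, so the good numbers have measure at least $1/8$. Fix a
good $\tau$, and let $y=R\tau$ and $D=\{\varphi_R>y\}$. For $k\ge1$ put
$$
\Pi_k=\{\Psi_0>\tau_k,\ \rho<2\}\setminus\bigcup_iQ_{j_k,i},
$$
and define $\Pi_0$ in the same way, with $\rho<3-\tau$ instead of $\rho<2$.
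These sets are connected because $m\ge2$. Each of them is uniformly bi-Lipschitz
equivalent to one of finitely many Lipschitz domains, so \eqref{poincare} holds
on them with a uniform constant.

Let $\Sigma_k$ be the set of the $K^k$ maps
$\sigma_{j_0,i_0}\circ\dots\circ\sigma_{j_{k-1},i_{k-1}}$, and
$D_\sigma=\sigma(\Pi_k)$ for $\sigma\in\Sigma_k$. By \eqref{selfsim},
\begin{equation}\label{level}
\Psi\circ\sigma-\tau=M^{-k}(\Psi-\tau_k)\qquad\mbox{on }2Q_0 .
\end{equation}
A point of $D$ which is in no $D_\sigma$ would lie in a cube $\sigma(Q_0)$,
$\sigma\in\Sigma_k$, for every $k$. Then $\Psi=\tau$ there, which is impossible.
So the sets $D_\sigma$ cover $D$. Those with the same $k$ are disjoint.

Let $\rho_k$ be the value of $\rho$ at which $\Psi_0=\tau_k$. On $\Pi_k$ we have
$\Psi\ge\min\{\Psi_0,j_k/M\}$ and hence, $\tau$ being good,
$$
\Psi-\tau_k\ge\min\Big\{4(\rho-\rho_k),\frac{1-\tau_{k+1}}M\Big\}
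\ge c\,(M/N)^k\,{\rm dist}(\cdot,\partial\Pi_k).
$$
On $\Pi_0$ we also have $3-\rho-\tau\ge c\,{\rm dist}(\cdot,\partial\Pi_0)$.
With \eqref{level}, this gives
$\varphi_R-y\ge c\,{\rm dist}(\cdot,\partial D_\sigma)$ on $D_\sigma$. We apply
this bound on the ball with center $x\in D_\sigma$ and radius
$\frac12{\rm dist}(x,\partial D_\sigma)$, and note that $\sigma(0)\notin D$. It
follows that
\begin{equation}\label{dist}
c\,{\rm dist}(x,\partial D_\sigma)\le d(x,y)\le CN^{-k}
\qquad(x\in D_\sigma,\ \sigma\in\Sigma_k).
\end{equation}

Let $v=u_n(\cdot,y)$, and let $v_\sigma$ and $e_\sigma$ be the mean values of
$v$ and of $d(\cdot,y)|\nabla v|$ on $D_\sigma$. Denote by $\bar v_k$ and
$\bar e_k$ the averages of $|v_\sigma|$ and $e_\sigma$ over $\Sigma_k$. By
\eqref{poincare} and \eqref{dist}, the mean oscillation of $v$ on $D_\sigma$ is
at most $Ce_\sigma$. If $\sigma'=\sigma\circ\sigma_{j_k,i}$, both $D_\sigma$ and
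$D_{\sigma'}$ contain the ring $\sigma'(\{1<\rho<2\})$, whose measure is
comparable to theirs. So $|v_\sigma-v_{\sigma'}|\le C(e_\sigma+e_{\sigma'})$,
and
$$
\bar v_k\le\bar v_{k+1}+C(\bar e_k+\bar e_{k+1}).
$$
Since $\uu$ has compact support, \eqref{dist} shows that $\bar v_k=0$ for large
$k$. Therefore $\bar v_k\le C\sum_i\bar e_i$ for all $k$, and
$$
\int_D|v|\le C\sum_k(K/N^m)^k(\bar v_k+\bar e_k)\le C\sum_k\bar e_k .
$$
On the other hand, since $b<1$, the H\"older inequality and \eqref{dist} give
$$
\bar e_k\le CN^{k(b-1)}(N^m/K)^{k/p}\,\|d(\cdot,y)^b\nabla v\|_{L^p(D)} .
$$
By \eqref{ratio} we conclude that
$\int_D|v|\le C\|d(\cdot,y)^b\nabla v\|_{L^p(D)}$. Averaging \eqref{flux} over
the heights $R\tau$ with $\tau$ good, we obtain \eqref{resist} with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $\kappa=1$, the inequality required in Lemma \ref{towers} says that (A)
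fails. If $n\ge3$, then $b<a+1-\alpha<1-\alpha/p$ and we use Lemma \ref{space}.
If $n=2$, then $b\le1/p'$ because (B) fails, and we use Lemma \ref{plane}. In
the case $b=1/p'$ we have $\kappa=3-2p$, and the required inequality is
$(b-a)p<(1-\alpha)(2-p)$, which says that (C) fails.
\end{proof}

\section{An application to the Korn inequality}\label{korn}

Let $\ve(\vv)$ be the symmetric part of $D\vv$. In the weighted Korn
inequalities for H\"older-$\alpha$ domains proved in \cite{ADL,DL,LO}, the
powers of $d$ on the two sides differ by $1-\alpha$. In the plane, Theorem
\ref{main} gives a power on the right which does not depend on $\alpha$.

\begin{theorem}
Let $\Om\subset\R^2$ be a H\"older-$\alpha$ domain, $1<q<\infty$ and
$a<\alpha/q$. Assume that $b>1/q$, or that $b=1/q$ and
$b-a\ge(1-\alpha)(1-2/q)$. Then, for every $\vv\in W^{1,q}_{loc}(\Om)^2$, there
is a constant skew-symmetric matrix $A$ such that
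$$
\|D\vv-A\|_{L^q(\Om,-a)}\le C\|\ve(\vv)\|_{L^q(\Om,-b)}.
$$
In particular, $\int_\Om|D\vv-A|^q\le C\int_\Om|\ve(\vv)|^q\,d^{-1}$ for
$1<q\le3$ and every $\alpha$.
\end{theorem}

\begin{proof}
Condition (B) or (C) holds with $p=q'$. Let $g=\partial_1v_2-\partial_2v_1$. In
the sense of distributions,
$$
\partial_1g=2(\partial_1\ve_{12}-\partial_2\ve_{11}),\qquad
\partial_2g=2(\partial_1\ve_{22}-\partial_2\ve_{12}).
$$
Hence $|\int_\Om g\di\uu|\le C\int_\Om|\ve(\vv)||D\uu|$ for every
$\uu\in W^{1,p}(\Om)^2$ with compact support. Fix $\omega\in C_0^\infty(\Om)$
with integral $1$, and put $g_0=\int g\,\omega$. Given a bounded function $h$
with compact support in $\Om$, apply Theorem \ref{main} to
$f=h-(\int h)\omega$. We get
$$
\Big|\int_\Om(g-g_0)h\Big|=\Big|\int_\Om g\di\uu\Big|
\le C\|\ve(\vv)\|_{L^q(\Om,-b)}\|h\|_{L^p(\Om,a)}.
$$
By duality, $\|g-g_0\|_{L^q(\Om,-a)}\le C\|\ve(\vv)\|_{L^q(\Om,-b)}$, which
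controls the skew-symmetric part of $D\vv$. The symmetric part is controlled
because $b\ge a$.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{wall}. We use Burkholder's weak type inequality
\cite{Bu} in the following form. Let $s\in L^1(0,1)$, let $s_J$ be its mean
value on a dyadic interval $J$, and let $\hat J$ be the parent of $J$. Then
\begin{equation}\label{weak}
|\{S>t\}|\le\frac Ct\|s\|_{L^1},\qquad\mbox{where }\
S(y)^2=\sum_{J\ni y,\ |J|<1}|s_J-s_{\hat J}|^2 .
\end{equation}
By addition, the same holds on any union of unit intervals with integer
endpoints.

We first replace the wall by a Lipschitz one, as in the rising sun lemma of
F.~Riesz. Then we attach to each dyadic interval an affine function which
vanishes on the corresponding secant of the wall, and finally we glue these
functions together.

\medskip\noindent{\bf Step 1: a Lipschitz wall.}
Let $Y=[-1,R+1]$ and
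$$
g(y)=\max\{l(y')-(y'-y):\ y\le y'\le R+1\}.
$$
The maximum exists because $l$ is upper semicontinuous. The function $g$ is
nondecreasing and $1$-Lipschitz, and $l\le g\le-1$. Thus $s=g'$ satisfies
$0\le s\le1$ and $\int_Ys\le5$. For $k\ge0$ let ${\mathcal D}_k$ be the family
of closed dyadic subintervals of $Y$ of length $2^{-k}$. For these intervals,
\begin{equation}\label{contact}
\mbox{if $s_J<1$, then $g=l$ at some point of $J$.}
\end{equation}
Indeed, let $e$ be the left endpoint of $J$, and let $y'$ realize the maximum in
the definition of $g(e)$. Then $g(y')\le g(e)+(y'-e)=l(y')\le g(y')$. So
$g(y')=l(y')$ and $s=1$ a.e.\ on $[e,y']$, which forces $y'\in J$.

\medskip\noindent{\bf Step 2: the affine pieces.}
Fix an integer $K$ with $K^{p-1}\ge R$. For $J\in{\mathcal D}_0$ put
$A_J=E_J=1$. For $J\in{\mathcal D}_k$, $k\ge1$, put
$$
\beta_J=|s_J-s_{\hat J}|,\qquad E_J=e^{-\beta_J}E_{\hat J},\qquad
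A_J=\begin{cases}(1-k/K)_+\,E_J&\mbox{if }s_J<1,\\0&\mbox{if }s_J=1.\end{cases}
$$
So the amplitude $A_J$ is damped each time the wall changes direction. Let $L_J$
be the affine function which agrees with $g$ at the endpoints of $J$, and
$$
\lambda_J(x,y)=A_J\,(x-L_J(y)).
$$
Set $\Delta_J=|\nabla\lambda_J-\nabla\lambda_{\hat J}|$ for $k\ge1$, and
$\Delta_J=s_J$ for $k=0$. With $\gamma=bp-p+2\ge1$, we claim that
\begin{equation}\label{energy}
\sum_J|J|^\gamma\Delta_J^p\le CR^\kappa .
\end{equation}

The unit intervals contribute at most $5$. Let ${\mathcal F}$ be the family of
maximal intervals among those with $|J|<1$ and $s_J=1$. The property $s_J=1$
passes to subintervals. Hence, for $J\in{\mathcal D}_k$ and $k\ge1$,
$$
\Delta_J\le C\big(\chi_{\{J\in{\mathcal F}\}}+K^{-1}\chi_{\{k\le K\}}
+\beta_JE_{\hat J}\big).
$$
The first term contributes at most $C\sum_{\mathcal F}|J|\le C\int_Ys\le C$ to
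\eqref{energy}, and the second at most $C|Y|K^{1-p}\le C$. For the third, note
that $\beta_J\le s_{\hat J}\le1$, because $0\le s_J\le2s_{\hat J}$. If $b>1/p'$,
then $\gamma>1$ and
$$
\sum_{|J|<1}|J|^\gamma\beta_J^p
\le\sum_{k\ge1}2^{-k(\gamma-1)}\sum_{J\in{\mathcal D}_k}|J|\,s_{\hat J}\le C .
$$
If $b=1/p'$, then $\gamma=1$. Let $q=(3-\kappa)/2$, so that $1<q<2$ and, by
\eqref{kappa}, $q\le p$. Fix a point $y$ which is not a dyadic rational, and sum
over the intervals $J\ni y$ with $|J|<1$. Since
$\beta_JE_{\hat J}\le2(E_{\hat J}-E_J)$, we have $\sum\beta_JE_{\hat J}\le2$. By
the H\"older inequality,
$$
\sum(\beta_JE_{\hat J})^p\le\sum(\beta_JE_{\hat J})^q
\le\Big(\sum\beta_J^2\Big)^{q-1}\Big(\sum\beta_JE_{\hat J}\Big)^{2-q}
\le2S(y)^{1-\kappa}.
$$
Integrating in $y$ and using \eqref{weak}, we get
$$
\sum_{|J|<1}|J|(\beta_JE_{\hat J})^p\le2\int_YS^{1-\kappa}
\le C\int_0^\infty t^{-\kappa}\min\{R,1/t\}\,dt\le CR^\kappa .
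$$
This proves \eqref{energy}.

\medskip\noindent{\bf Step 3: gluing.}
Write $t=x-g(y)$. Let $\Theta_k$ be a mollification, at scale $2^{-k}/10$, of
the characteristic function of $\{t>\frac34\,2^{-k}\}$. On $\R\times[0,R]$ it
equals $1$ for $t\ge2^{-k}$, vanishes for $t\le2^{-k-1}$, and satisfies
$|D^i\Theta_k|\le C2^{ik}$ for $i\le2$. Let $\{\eta_J\}_{J\in{\mathcal D}_k}$ be
a smooth nonnegative partition of unity on $[0,R]$, with
$\supp\eta_J\subset\frac32J$ and $|\eta_J^{(i)}|\le C2^{ik}$. Define
$$
\lambda_k=\sum_{J\in{\mathcal D}_k}\eta_J(y)\lambda_J,\qquad
\lambda=\sum_{k\ge0}\Theta_k(\lambda_k-\lambda_{k+1}),\qquad
L=\sum_{J\in{\mathcal D}_0}\eta_JL_J .
$$
Since $\lambda_k=0$ for $k\ge K$, the function $\lambda$ is smooth and is
supported in the closed set $\{t\ge2^{-K}\}\subset\{x>l(y)\}$. For $x\ge0$ we
have $t\ge1$, and so $\lambda=\lambda_0=x-L(y)$. Clearly $-7\le L\le0$. On a
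unit interval, $|L'|+|L''|$ is bounded by a constant times the sum of $s_J$ over
that interval and its two neighbors. This proves (ii), and also that
$|\nabla\lambda|\le C$ for $x\ge0$.

For $J\in{\mathcal D}_k$, $J\subset[0,R]$, let
$T_J=\{y\in J,\ |J|/2\le t\le|J|\}$ if $k\ge1$, and
$T_J=\{y\in J,\ t\ge1/2,\ x\le1\}$ if $k=0$. These sets cover
$\supp\lambda\cap\{x\le1\}$. On $T_J$ we have
$\lambda=\Theta_k\lambda_k+(1-\Theta_k)\lambda_{k+1}$. This is a convex
combination of the functions $\lambda_{J'}$, where
$J'\in{\mathcal D}_k\cup{\mathcal D}_{k+1}$ has an endpoint $e$ in common with
$J$. Let $\mu_J$ be the maximum of $|\nabla\lambda_{J'}-\nabla\lambda_J|$ over
these $J'$. The affine function $\lambda_{J'}-\lambda_J$ vanishes at $(g(e),e)$,
so it is bounded by $C|J|\mu_J$ on $T_J$. Consequently,
$$
|\nabla\lambda-\nabla\lambda_J|+|J|\,|D^2\lambda|\le C\mu_J
\qquad\mbox{on }T_J .
$$
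All the gradients $\nabla\lambda_J$ are bounded by $\sqrt2$, so the proof of (i)
is complete.

If $k=0$, then $d_l\le C$ on $T_J$. If $k\ge1$ and $\mu_J\ne0$, then $J$ or one
of the intervals $J'$ has nonzero amplitude, and \eqref{contact} shows that
$d_l\le C|J|$ on $T_J$. Since $b>0$, the integral in (iii) is at most
$C\sum_J|J|^\gamma\mu_J^p$.

It remains to compare $\mu_J$ with the numbers $\Delta_{J''}$. Take two
intervals with a common endpoint $e$. Replace each by its parent as long as the
parent has length at most $1$ and still has $e$ as an endpoint. We end either at
the same interval, or at the two halves of one interval, or at two adjacent unit
intervals. In each case the triangle inequality gives
$\mu_J\le\sum\Delta_{J''}$, where the sum is over the $J''$ with
$|J''|\ge|J|/2$ which share an endpoint with $J$. There are at most four such
intervals of each length. So, by the H\"older inequality,
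$$
\mu_J^p\le C\sum\big(|J''|/|J|\big)^{\gamma/2}\Delta_{J''}^p .
$$
A given $J''$ appears only for $|J|\le2|J''|$, and for at most four intervals
$J$ of each length. Changing the order of summation and using \eqref{energy}, we
obtain
$$
\sum_J|J|^\gamma\mu_J^p\le C\sum_{J''}|J''|^\gamma\Delta_{J''}^p\le CR^\kappa .
$$
This proves (iii), and with it Lemma \ref{wall}.\qed

\end{document}
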